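\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3}}\par\medskip}

\title{Optimal Subexponential-Time Translation between Horn Formulas and Their Characteristic Models}
\author{Claude}
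\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{closure system} on an $n$-element set is a family of subsets that contains the whole set and is closed under intersection.
It can be described by implications (a Horn formula) or by its irreducible members (the characteristic models).
Translating one description into the other is a basic task in logic, database theory, and formal concept analysis.
The task was recently shown not to be output-polynomial unless $\mathrm P=\mathrm{NP}$, and no subexponential algorithm has been known, even for acyclic implications.
We give deterministic algorithms that translate in both directions, for arbitrary closure systems, in time $N^{O(\sqrt n)}$, where $N$ is the combined size of the input and the output.
We also prove that time $N^{o(\sqrt n)}$ is impossible under the Exponential Time Hypothesis.
The algorithms adapt the union measure that Kobayashi, Kurita, and Wasa used for approximate enumeration to a supergraph whose nodes are unions of a few solutions.
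The same upper bound follows for computing Duquenne--Guigues bases and Horn envelopes, inferring functional dependencies, and recognizing and constructing Armstrong relations.
\end{abstract}

\section{Introduction}

An \emph{implication} on a finite set $U$ is an expression $P\to y$ with $P\subseteq U$ and $y\in U$.
Given a set $\Sigma$ of implications, a set $X\subseteq U$ is \emph{closed} if $P\subseteq X$ implies $y\in X$ for every $P\to y$ in $\Sigma$.
The closed sets form a closure system, and every closure system arises in this way.
The same system is also determined by its \emph{irreducible} closed sets, those that are not intersections of larger closed sets.
These two descriptions appear as Horn formulas and characteristic models in artificial intelligence~\cite{KKS95,Kha95}, as functional dependencies and Armstrong relations in databases~\cite{BDFS84,MR86}, and as implicational bases and contexts in formal concept analysis~\cite{GD86}.
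Either description can be exponentially larger than the other.
Hence the cost of a translation is measured in terms of $n=|U|$ and the combined size $N$ of the input and the output.

The translation problem goes back to the 1980s~\cite{MR86,MR87}; see~\cite{Wil17} for a survey.
Khardon~\cite{Kha95} showed that its two directions are polynomially equivalent to each other and to deciding whether two given descriptions agree.
He also showed that they are at least as hard as enumerating the minimal transversals of a hypergraph.
That special case is now well understood.
Fredman and Khachiyan~\cite{FK96} solved it in quasi-polynomial time.
Elbassioni, Gajjala, and Ray~\cite{EGR26} improved the bound to $N^{O(\sqrt{\log N/\log\log N})}$, which matches a lower bound of Kobayashi, Kurita, and Wasa~\cite{KKW26} under the Exponential Time Hypothesis (ETH).

The general problem is harder.
Babin~\cite{Bab26} recently proved that the decision version is coNP-complete, so neither translation is output-polynomial unless $\mathrm P=\mathrm{NP}$.
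Polynomial or quasi-polynomial algorithms exist for restricted classes, including $k$-meet-semidistributive lattices~\cite{BMN17}, ranked convex geometries~\cite{DNV21}, and acyclic bases of bounded degree~\cite{DOV25}.
For arbitrary systems, to our knowledge, all previous worst-case bounds are exponential in $n$, even when both descriptions have polynomial size.
Defrain, Ohana, and Vilmin~\cite[Section~1]{DOV25} point out that no subexponential-time algorithm is known even in the acyclic case.
Our goal is to give such an algorithm for all closure systems and to determine the best possible exponent.

\subsection{Summary of our results}

We show that both translations and the decision version can be solved in time
\[
N^{O(\sqrt n)}\le 2^{O(\sqrt N\log N)},
\]
and that none of the three can be solved in time $N^{o(\sqrt n)}$ unless ETH fails.
In particular, when both descriptions have size polynomial in $n$, the complexity under ETH is $2^{\Theta(\sqrt n\log n)}$.
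Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\caption{Known and new bounds for arbitrary closure systems. ``Not OutP'' means not output-polynomial unless $\mathrm P=\mathrm{NP}$. The last column assumes ETH and is proved in Theorem~\ref{thm:lower}.}
\label{tab:summary}
\begin{tabular}{ll|c|c|c|c}\hline
\multicolumn{2}{c|}{Problem} & known time & hardness~\cite{Bab26} & \multicolumn{2}{c}{Our results}\\\hline
Thm.~\ref{thm:enum} & \textsc{Irreducible Sets} & $2^{O(n)}N^{O(1)}$ & not OutP & $N^{O(\sqrt n)}$ & no $N^{o(\sqrt n)}$\\
Thm.~\ref{thm:equiv} & \textsc{Equivalence} & $2^{O(n)}N^{O(1)}$ & coNP-complete & $N^{O(\sqrt n)}$ & no $N^{o(\sqrt n)}$\\
Thm.~\ref{thm:base} & \textsc{Canonical Base} & $2^{O(n)}N^{O(1)}$ & not OutP & $N^{O(\sqrt n)}$ & no $N^{o(\sqrt n)}$\\\hline
\end{tabular}
\end{table}

Our analysis treats the sizes of the two descriptions separately.
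Let $s$ be the size of the set of implications, and suppose that about $K$ irreducible sets are known.
Then we find another one, or certify that none is missing, in time
\[
2^{O(\sqrt{n\log K\log s})}(Ks)^{O(1)}.
\]
Thus the enumeration is incremental, and it takes time $2^{o(n)}$ as long as $\log K\log s=o(n)$.
This finer exponent is also optimal under ETH (Theorem~\ref{thm:tradeoff}).

\subsection{Technical overview of our framework}

The complement of an irreducible set is a minimal set for one of $n$ monotone properties.
We call such a set a \emph{solution}.
Our starting point is the framework of Kobayashi, Kurita, and Wasa~\cite{KKW20} for approximately enumerating minimal sets of a monotone property, which builds on the input-restricted problems of Cohen, Kimelfeld, and Sagiv~\cite{CKS08}.
To move from a known solution $Z$ toward an unknown solution $Y$, they delete an element of $Z\setminus Y$ and repair the damage inside $Z\cup Y$.
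The measure $|Z\cup Y|$ decreases at each step, so $Y$ is eventually reached.
They also let the algorithm output auxiliary solutions and charge its running time to them.

We use both ideas.
We enumerate the solutions of all $n$ properties together, so that each property can use the solutions of the others.
The obstacle is the repair step, which is NP-hard in our setting.
We avoid it by letting a node of the supergraph be a union of $O(\sqrt n)$ solutions, and by moving only through unions that \emph{contain} $Y$.
After deleting an element outside $Y$, we then have nothing to add.
We only have to cover $Y$ again by a few solutions that lie in the remaining set.

This must be done without knowing $Y$, and our main structural lemma makes it possible.
For every $\ell$, each solution $Y$ can be covered by $O(n/\ell)$ pieces, each of which is forced by a \emph{probe} built from $O(\ell)$ implications.
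Any solution that passes the probe contains the whole piece, and one such solution can be computed greedily.
There are only $s^{O(\ell)}$ probes, and they can be tried one at a time, because their answers are stored in the common list of solutions.
The total work is $K^{O(n/\ell)}s^{O(\ell)}$, and balancing the two factors gives our bound.

Several ingredients have precedents.
Intersections of known irreducible sets are used in~\cite{DOV25} for acyclic bases of bounded degree.
For hypergraph transversals, candidates obtained by deleting a few edges or by uniting a few known transversals occur in~\cite{EGR26}.
The merging of cycles in Lemma~\ref{lem:forest} resembles the computation of terminal components of directed hypergraphs~\cite{All14}.
Deriving the reverse translation from a learning algorithm is due to Khardon~\cite{Kha95}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $U$ has $n\ge1$ elements, $\Sigma$ consists of $m$ implications on $U$, and $s=n+m+1$.
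Logarithms have base two.
In an implication $P\to y$, we call $P$ the \emph{premise} and $y$ the \emph{conclusion}.
The set $\Sigma$ is \emph{acyclic} if $U$ can be ordered so that each conclusion comes after all elements of its premise.

We write $\cL(\Sigma)$ for the family of closed sets, and call $\Sigma$ a \emph{base} of it.
The smallest closed superset of $X$ is denoted by $\cl_\Sigma(X)$, or simply by $\cl(X)$.
It is computable in polynomial time by forward chaining.
For $\cM\subseteq2^U$, let $\langle\cM\rangle$ be the family of intersections of subfamilies of $\cM$, where the empty intersection is $U$.
A closed set is \emph{irreducible} if it differs from the intersection of its proper closed supersets, and $\irr(\Sigma)$ is the family of irreducible sets.
It is standard, and follows by downward induction on the size of a closed set, that for $\cM\subseteq\cL(\Sigma)$,
\begin{equation}\label{eq:gen}
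\langle\cM\rangle=\cL(\Sigma)\quad\Longleftrightarrow\quad\irr(\Sigma)\subseteq\cM .
\end{equation}

It is convenient to work with complements.
A set $F\subseteq U$ is \emph{open} if $U\setminus F$ is closed.
Equivalently, $F$ meets the premise of every implication whose conclusion lies in $F$.
For $x\in U$, a set $Z\subseteq U$ is a \emph{$\Pi_x$-set} if it has an open subset that contains $x$, that is, if $x\notin\cl(U\setminus Z)$.
The property $\Pi_x$ is monotone and can be tested in polynomial time.
Hence greedy deletion turns a $\Pi_x$-set $Z$ into a minimal $\Pi_x$-set $\mu_x(Z)\subseteq Z$ in polynomial time.
The minimal $\Pi_x$-sets are exactly the minimal open sets that contain $x$.
A \emph{solution} is a set that is a minimal $\Pi_x$-set for at least one $x\in U$.
The following fact is well known.

\begin{observation}\label{obs:sol}
A set $Y\subseteq U$ is a solution if and only if $U\setminus Y\in\irr(\Sigma)$.
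\end{observation}
\begin{proof}
A closed set $X$ is irreducible if and only if some $x\notin X$ lies in all of its proper closed supersets.
This says that $X$ is a maximal closed set avoiding $x$, or that $U\setminus X$ is a minimal open set containing $x$.
\end{proof}

One may also write $P\to Q$ for the implications $P\to y$ with $y\in Q$.
Every closure system has a \emph{canonical} (Duquenne--Guigues) base, which has the minimum number of implications of this more general form~\cite{GD86}.
It can be computed in polynomial time from any base~\cite{Day92,Wil17}.
We study the following three problems.

\problembox{Irreducible Sets}{A set $\Sigma$ of implications on $U$.}{All members of $\irr(\Sigma)$.}
\problembox{Equivalence}{A set $\Sigma$ of implications on $U$ and a family $\cM\subseteq2^U$.}{Whether $\cL(\Sigma)=\langle\cM\rangle$.}
\problembox{Canonical Base}{A family $\cM\subseteq2^U$.}{The canonical base of $\langle\cM\rangle$.}

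In each problem, $N$ is $n+2$ plus the total number of implications and sets in the input and the output.
This is polynomially related to their encoding length.

\section{A general framework for enumerating irreducible sets}\label{sec:framework}

Fix an integer $\ell\ge1$.
For $T\subseteq U$ and $\Gamma\subseteq\Sigma$, let
\[
D(T,\Gamma)=\Bigl(\bigcup_{(P\to y)\in\Gamma}P\Bigr)\setminus T .
\]
An \emph{$\ell$-probe} is a pair $(r,D(T,\Gamma))$ with $r\in T$, $|T|\le3\ell$, and $|\Gamma|\le6\ell$.
The number of triples $(r,T,\Gamma)$ that define $\ell$-probes is at most
\begin{equation}\label{eq:probes}
n(n+1)^{3\ell}(m+1)^{6\ell}\le s^{9\ell+1}.
\end{equation}
An open set $F$ \emph{passes} a probe $(r,D)$ if $r\in F$ and $F\cap D=\emptyset$.
The probe \emph{forces} an element $w$ if $r\in\cl(D\cup\{w\})$.

\begin{observation}\label{obs:force}
An open set that passes a probe contains every element that the probe forces.
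\end{observation}
\begin{proof}
Let $F$ pass $(r,D)$ and let $w\notin F$.
Then $U\setminus F$ is a closed superset of $D\cup\{w\}$ that avoids $r$, so $w$ is not forced.
\end{proof}

\subsection{Covering a solution by probes}

In this subsection, we fix $x\in U$ and a minimal $\Pi_x$-set $Y$, and we put $X=U\setminus Y$.
Thus $X$ is a maximal closed set avoiding $x$.
The objects defined here are used only in the analysis.

For $\Gamma\subseteq\Sigma$ and $w,w'\in Y$, write $w\leadsto_\Gamma w'$ if $w'\in\cl_\Gamma(X\cup\{w\})$.
This relation is reflexive and transitive, and it is preserved when $\Gamma$ grows.
A nonempty set $B\subseteq Y$ is a \emph{block} if there is $\Gamma_B\subseteq\Sigma$ such that
\begin{itemize}
\item[(B1)] every premise in $\Gamma_B$ is a subset of $X\cup B$,
\item[(B2)] $w\leadsto_{\Gamma_B}w'$ for all $w,w'\in B$, and
\item[(B3)] $|\Gamma_B|\le2|B|-2$.
\end{itemize}
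We fix one such $\Gamma_B$ for each block.
Every singleton of $Y$ is a block, with $\Gamma_B=\emptyset$.

A \emph{link} from a block $B$ to a block $B'$ is an implication $\sigma=(P\to y)$ of $\Sigma$ with $P\subseteq X\cup B$ and $y\in B'$.
For $w\in B$, condition (B2) gives $P\subseteq X\cup B\subseteq\cl_{\Gamma_B}(X\cup\{w\})$.
Applying $\sigma$ and then (B2) for $B'$, we obtain
\begin{equation}\label{eq:link}
w\leadsto_{\Gamma_B\cup\{\sigma\}\cup\Gamma_{B'}}w'\qquad\text{for all }w\in B\text{ and }w'\in B'.
\end{equation}

\begin{lemma}\label{lem:forest}
There is a partition of $Y$ into blocks of size at most $\ell$, together with a rooted forest on these blocks, such that the forest has at most $|Y|/\ell+1$ trees and every non-root block $B$ has a link $\sigma_B$ to its parent.
\end{lemma}
\begin{proof}
Among the partitions of $Y$ into blocks of size at most $\ell$, choose one with the fewest blocks.
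Such partitions exist because singletons are blocks.
Let $B$ be a block of this partition with $x\notin B$.
The set $X\cup B$ properly contains $X$ and avoids $x$, so it is not closed.
Hence $\Sigma$ has an implication $\sigma_B=(P\to y)$ with $P\subseteq X\cup B$ and $y\in Y\setminus B$.
It is a link from $B$ to the block $B'\neq B$ that contains $y$, and we draw an arc from $B$ to $B'$.
In the resulting digraph, the block containing $x$ has out-degree zero and all other blocks have out-degree one.

Consider a directed cycle $B_1,\dots,B_j$, where necessarily $j\ge2$.
Put
\[
B^*=\bigcup_{i=1}^jB_i,\qquad\Gamma^*=\bigcup_{i=1}^j\bigl(\Gamma_{B_i}\cup\{\sigma_{B_i}\}\bigr).
\]
These sets satisfy (B1) by construction, and (B2) by~\eqref{eq:link} and transitivity.
They also satisfy (B3), since
\[
|\Gamma^*|\le\sum_{i=1}^j(2|B_i|-1)=2|B^*|-j\le2|B^*|-2 .
\]
So $B^*$ is a block.
If $|B^*|\le\ell$, then replacing $B_1,\dots,B_j$ by $B^*$ would contradict the choice of the partition.
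Thus every directed cycle covers more than $\ell$ elements of $Y$.

Distinct directed cycles are disjoint because all out-degrees are at most one.
Hence there are at most $|Y|/\ell$ of them.
Delete one arc from each.
What remains is a forest whose arcs point toward the roots.
Its roots are the block containing $x$ and one block from each cycle.
\end{proof}

The trees of this forest may be large.
We cut them by a folklore argument.
A \emph{subtree} means a connected subgraph, and the subtrees below may share nodes.

\begin{lemma}\label{lem:tree}
Consider a rooted tree with node weights in $[1,\ell]$ and total weight $\omega$.
Its nodes can be covered by at most $\omega/\ell+1$ subtrees, each of weight at most $3\ell$.
\end{lemma}
\begin{proof}
We use induction on the number of nodes.
If $\omega\le3\ell$, the tree itself suffices.
Otherwise, let $v$ be a deepest node whose proper descendants have total weight at least $\ell$.
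It exists because the root has this property.
Call a child of $v$ together with all its descendants a \emph{branch}.
By the choice of $v$, every branch has weight less than $2\ell$.

We select branches of total weight in $[\ell,2\ell)$.
If some branch has weight at least $\ell$, we take it alone.
Otherwise we add branches one by one until their total weight reaches $\ell$.
The selected branches and $v$ form a subtree of weight at most $3\ell$.
Deleting these branches, but not $v$, leaves a tree of weight at most $\omega-\ell$.
By induction, that tree is covered by at most $\omega/\ell$ subtrees.
\end{proof}

We can now prove the main structural lemma.

\begin{lemma}\label{lem:cover}
There is a family of at most $2|Y|/\ell+1$ $\ell$-probes such that $Y$ passes all of them and every element of $Y$ is forced by at least one of them.
\end{lemma}
\begin{proof}
Take the forest of Lemma~\ref{lem:forest}, give each block $B$ the weight $|B|$, and apply Lemma~\ref{lem:tree} to every tree.
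This covers all blocks by at most $|Y|/\ell+(|Y|/\ell+1)$ subtrees.
We construct one probe from each subtree.

Fix a subtree.
Let $B_0$ be its block closest to the root, let $T$ be the union of its blocks, and choose $r\in B_0$.
Let $\Gamma$ consist of the members of $\Gamma_B$ for all blocks $B$ of the subtree, and of the links $\sigma_B$ for those with $B\ne B_0$.
Then $|T|\le3\ell$, and $|\Gamma|\le2|T|\le6\ell$ by (B3).
So $(r,D)$ with $D=D(T,\Gamma)$ is an $\ell$-probe.
Every premise in $\Gamma$ is a subset of $X\cup T$, and hence $D\subseteq X$.
As $r\in Y$, the set $Y$ passes this probe.

It remains to show that the probe forces every $w\in T$.
Applying (B2) and~\eqref{eq:link} along the path from the block of $w$ to $B_0$, we get $w\leadsto_\Gamma r$.
Let $C=\cl_\Sigma(D\cup\{w\})$.
We claim that $X\cup C$ is closed under $\Gamma$.
Indeed, let $(P\to y)\in\Gamma$ with $P\subseteq X\cup C$.
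Since $P\cap X\subseteq P\setminus T\subseteq D\subseteq C$, we have $P\subseteq C$, and so $y\in C$.
The claim gives
\[
r\in\cl_\Gamma(X\cup\{w\})\subseteq X\cup C .
\]
As $r\notin X$, we conclude that $r\in C$.
\end{proof}

\subsection{Traversing unions of solutions}

For $Z\subseteq U$, define
\[
\cR(Z)=\{\mu_r(Z\setminus D)\mid(r,D)\text{ is an $\ell$-probe and }Z\setminus D\text{ is a $\Pi_r$-set}\}.
\]
Every member of $\cR(Z)$ is a solution contained in $Z$.
Computing this family takes the place of the input-restricted problem of~\cite{CKS08,KKW20}.
Let $1\le k\le n$ be a bound on the size of the solutions that we want to reach, and put $t=\lfloor2k/\ell\rfloor+1$.
The main case is $k=n$.

\begin{lemma}\label{lem:step}
Let $Y$ be a solution with $|Y|\le k$, and let $Y\subseteq Z\subseteq U$.
Then some union $Z'$ of at most $t$ members of $\cR(Z)$ satisfies $Y\subseteq Z'\subseteq Z$.
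\end{lemma}
\begin{proof}
Let $(r_1,D_1),\dots,(r_h,D_h)$ be the probes given by Lemma~\ref{lem:cover}, so that $h\le t$.
For each $i$, the open set $Y$ contains $r_i$ and lies in $Z\setminus D_i$.
Hence $Z\setminus D_i$ is a $\Pi_{r_i}$-set, and $Q_i=\mu_{r_i}(Z\setminus D_i)$ belongs to $\cR(Z)$.
The set $Q_i$ is open and passes $(r_i,D_i)$.
By Observation~\ref{obs:force}, it contains every element forced by this probe.
Therefore $Y\subseteq Q_1\cup\dots\cup Q_h\subseteq Z$.
\end{proof}

The nodes of our supergraph are the unions of at most $t$ solutions.
There is an arc from $Z$ to $Z'$ if $Z'$ is a union of at most $t$ members of $\cR(Z\setminus\{e\})$ for some $e\in Z$.
The seeds are the unions of at most $t$ members of $\cR(U)$.
By Lemma~\ref{lem:step}, some seed contains $Y$, and every node $Z\supsetneq Y$ has an out-neighbor $Z'\supseteq Y$ with $|Z'\cup Y|<|Z\cup Y|$.
This gives a test for completeness.

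\begin{lemma}\label{lem:complete}
Let $\cO$ be a family of open sets such that
\begin{itemize}
\item[(a)] $\cR(U)\subseteq\cO$, and
\item[(b)] $\cR(Z\setminus\{e\})\subseteq\cO$ for every union $Z$ of at most $t$ members of $\cO$ and every $e\in Z$.
\end{itemize}
Then $\cO$ contains every solution of size at most $k$.
\end{lemma}
\begin{proof}
Let $Y$ be a minimal $\Pi_x$-set with $|Y|\le k$.
By (a) and Lemma~\ref{lem:step}, some union of at most $t$ members of $\cO$ contains $Y$.
Choose such a union $Z$ of minimum size.
Suppose that there is $e\in Z\setminus Y$.
By (b) and Lemma~\ref{lem:step} applied to $Z\setminus\{e\}$, there is another such union $Z'$ with $Y\subseteq Z'\subseteq Z\setminus\{e\}$.
This contradicts the choice of $Z$, and hence $Z=Y$.

Since $x\in Y$, one of the members of $\cO$ that form $Z$ contains $x$.
This member is an open subset of $Y$, so it equals $Y$ by the minimality of $Y$.
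\end{proof}

Algorithm~\ref{alg:next} checks conditions (a) and (b).

\begin{algorithm}[ht]
\KwIn{Implications $\Sigma$ on $U$, a family $\cO$ of open sets, and an integer $k$}
$K\gets|\cO|+2$,\quad $\ell\gets\lceil\sqrt{k\log K/\log s}\,\rceil$,\quad $t\gets\lfloor2k/\ell\rfloor+1$\;
\ForEach{$Q\in\cR(U)$}{\lIf{$Q\notin\cO$}{\Return $Q$}}
\ForEach{union $Z$ of at most $t$ members of $\cO$ and each $e\in Z$}{
  \ForEach{$Q\in\cR(Z\setminus\{e\})$}{\lIf{$Q\notin\cO$}{\Return $Q$}}
}
\Return ``complete''\;
\caption{Finding a solution that is not in $\cO$.}
\label{alg:next}
\end{algorithm}

\begin{theorem}\label{thm:next}
Let $\cO$ be a family of open sets, let $K=|\cO|+2$, and let $1\le k\le n$.
Algorithm~\ref{alg:next} either returns a solution outside $\cO$, or correctly reports that $\cO$ contains every solution of size at most $k$.
It uses $(Ks)^{O(1)}$ space and runs in time
\[
2^{11\sqrt{k\log K\log s}}\,(Ks)^{O(1)}.
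\]
\end{theorem}
\begin{proof}
Every returned set is a solution outside $\cO$.
If no set is returned, Lemma~\ref{lem:complete} applies.

There are at most $K^t$ subfamilies of $\cO$ with at most $t$ members.
Hence the algorithm runs through at most $nK^t+1$ families $\cR(\cdot)$.
By~\eqref{eq:probes}, each is generated from at most $s^{9\ell+1}$ triples, and each triple is processed in time $(Ks)^{O(1)}$.
With $\lambda=\sqrt{k\log K\log s}$, the choice of $\ell$ gives
\[
t\log K\le\frac{2k}{\ell}\log K+\log K\le2\lambda+\log K,
\qquad
9\ell\log s\le9\lambda+9\log s .
\]
The time bound follows.
The subfamilies and the triples are generated one at a time and need not be stored, which gives the space bound.
\end{proof}

\begin{theorem}\label{thm:enum}
\textsc{Irreducible Sets} can be solved in time $N^{O(\sqrt n)}$.
More precisely, after $i\ge0$ sets have been output, the algorithm outputs the next set or terminates within time $2^{11\sqrt{n\log(i+2)\log s}}\,((i+2)s)^{O(1)}$.
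\end{theorem}
\begin{proof}
Start with $\cO=\emptyset$ and call Algorithm~\ref{alg:next} repeatedly with $k=n$.
Whenever it returns a set $Q$, output $U\setminus Q$ and add $Q$ to $\cO$.
By Observation~\ref{obs:sol} and Theorem~\ref{thm:next}, this lists $\irr(\Sigma)$ without repetition and with the stated delay.
There are at most $N$ calls, and $K,s\le N$ in each of them.
\end{proof}

For $k<n$, the same loop lists a family of solutions that includes all those of size at most $k$.
It takes time $N^{O(\sqrt k)}$, where $N$ now counts the sets actually output.
This is the relaxed form of enumeration used in~\cite{KKW20}, although we do not bound the size of the additional solutions.

\section{Applications of our framework}\label{sec:app}

\subsection{Testing equivalence}

\begin{theorem}\label{thm:equiv}
\textsc{Equivalence} can be solved in polynomial space and in time
\[
2^{11\sqrt{n\log K\log s}}(Ks)^{O(1)}\le N^{O(\sqrt n)},\qquad\text{where }K=|\cM|+2 .
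\]
If the answer is negative, the algorithm also returns a set that lies in exactly one of $\cL(\Sigma)$ and $\langle\cM\rangle$.
\end{theorem}
\begin{proof}
If a member of $\cM$ is not closed, we return it.
Otherwise, we run Algorithm~\ref{alg:next} with $\cO=\{U\setminus M\mid M\in\cM\}$ and $k=n$.
If it reports ``complete'', then $\irr(\Sigma)\subseteq\cM$, and the answer is positive by~\eqref{eq:gen}.
If it returns $Q$, then $U\setminus Q$ is irreducible and is not in $\cM$.
All members of $\cM$ that contain it are proper closed supersets, so it is not their intersection.
Thus $U\setminus Q\in\cL(\Sigma)\setminus\langle\cM\rangle$.
\end{proof}

\subsection{Canonical bases}

We identify a truth assignment with its set of true variables.
An implication is then a Horn clause with exactly one positive literal.
A \emph{membership query} asks whether a set is a model of an unknown formula.
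An \emph{equivalence query} proposes a formula, and is answered either by ``yes'' or by a set that is a model of exactly one of the two formulas.

\begin{proposition}[Angluin, Frazier, and Pitt~\cite{AFP92}]\label{prop:afp}
There is a deterministic algorithm that, given membership and equivalence queries to an unknown Horn CNF with $n$ variables and $m^*$ clauses, outputs an equivalent Horn CNF.
All formulas that it proposes are Horn CNFs.
Its running time is polynomial in $n$ and $m^*$, whichever counterexamples it receives.
\end{proposition}

\begin{theorem}\label{thm:base}
\textsc{Canonical Base} can be solved in time $N^{O(\sqrt n)}$.
\end{theorem}
\begin{proof}
If the canonical base has $d$ implications, then $\langle\cM\rangle$ is the set of models of a Horn CNF with at most $nd\le N^2$ clauses.
We run the algorithm of Proposition~\ref{prop:afp} on this formula and answer its queries from $\cM$.

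A set belongs to $\langle\cM\rangle$ if and only if it is the intersection of its supersets in $\cM$.
So membership queries take polynomial time.
If a proposed formula has a clause with no positive literal, then $U$ is a counterexample.
Any other proposed formula is a set of $N^{O(1)}$ implications on $U$, and Theorem~\ref{thm:equiv} answers the query in time $N^{O(\sqrt n)}$.
After $N^{O(1)}$ queries we have a base of $\langle\cM\rangle$, which we convert to the canonical base in polynomial time.
\end{proof}

\subsection{Horn formulas and functional dependencies}

Our results extend to Horn CNFs that have clauses with no positive literal.
A model of a Horn CNF is \emph{characteristic} if it is not the intersection of a nonempty family of other models~\cite{KKS95}.
A \emph{Horn envelope} of a family $\cM$ is a Horn CNF whose models are the intersections of the nonempty subfamilies of $\cM$~\cite{KPS93}.

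\begin{corollary}\label{cor:horn}
The characteristic models of a Horn CNF with $n$ variables can be enumerated in time $N^{O(\sqrt n)}$, where $N$ is the combined size of the input and the output.
A Horn envelope of a family $\cM$ can be computed in time $N^{O(\sqrt n)}$, where $N$ is the combined size of $\cM$ and of its smallest Horn envelope.
\end{corollary}
\begin{proof}
Let $\varphi$ be a Horn CNF on $V$, and let $U=V\cup\{\bot\}$ for a new element $\bot$.
Replace each clause $\bigvee_{v\in P}\neg v$ by $P\to\bot$, keep the other clauses, and add $\{\bot\}\to v$ for all $v\in V$.
The closed sets of the resulting base $\Sigma_\varphi$ are $U$ and the models of $\varphi$.
Hence $\irr(\Sigma_\varphi)$ is the family of characteristic models, and Theorem~\ref{thm:enum} applies.

Moreover, $\varphi$ is a Horn envelope of $\cM\subseteq2^V$ if and only if $\cL(\Sigma_\varphi)=\langle\cM\rangle$ over $U$.
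A set that lies in only one of these two families is a subset of $V$, and it is a counterexample to $\varphi$ being an envelope.
So Theorem~\ref{thm:equiv} answers the equivalence queries of Proposition~\ref{prop:afp}, and membership queries are answered as before.
\end{proof}

Now consider a relation with attribute set $U$.
The \emph{agree set} of two distinct tuples is the set of attributes on which they coincide.
The functional dependency $P\to y$ holds if every agree set that contains $P$ also contains $y$.
The relation is an \emph{Armstrong relation} for $\Sigma$ if the dependencies that hold in it are exactly the consequences of $\Sigma$.

\begin{corollary}\label{cor:fd}
For $n$ attributes, each of the following tasks takes time $N^{O(\sqrt n)}$, where $N$ is the combined size of the input and of a smallest correct output:
\begin{itemize}
\item[(i)] deciding whether a relation is an Armstrong relation for $\Sigma$;
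\item[(ii)] computing a minimum cover of the functional dependencies that hold in a relation;
\item[(iii)] constructing an Armstrong relation for $\Sigma$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $\cM$ be the family of agree sets of a relation.
The dependencies that hold in the relation form a base of $\langle\cM\rangle$~\cite{BDFS84}.
Thus (i) is an instance of \textsc{Equivalence}, and the canonical base solves (ii).

For (iii), compute $\irr(\Sigma)=\{M_1,\dots,M_h\}$ and use the standard construction~\cite{MR86}.
It takes the all-zero tuple and, for each $i$, the tuple that is $0$ on $M_i$ and $i$ elsewhere.
The agree sets are the sets $M_i$ and $M_i\cap M_j$, so this is an Armstrong relation.
By~\eqref{eq:gen}, every Armstrong relation for $\Sigma$ has at least $h$ agree sets.
Hence $h\le N^2$.
\end{proof}

\section{Lower bounds matching our framework}\label{sec:lower}

ETH and the sparsification lemma~\cite{IPZ01} give a constant $\delta>0$ with the following property.
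Neither \textsc{3SAT} with at most $\nu$ variables and clauses, nor \textsc{3-Coloring} with at most $\nu$ vertices and edges, can be solved in time $O(2^{\delta\nu})$.

The coNP-hardness of \textsc{Equivalence} is due to Babin~\cite{Bab26}, and we claim no priority for hardness as such.
Our purpose is to obtain a reduction with few enough elements to match Section~\ref{sec:framework}.
Chains of implications are a familiar device in hardness proofs for Horn formulas (compare~\cite{KSS00}), and grouping variables is standard in ETH lower bounds (see, e.g.,~\cite{KKW26}).

\subsection{Parallel chains of implications}

A \emph{transversal} of a family $\cA$ is a set that meets every member of $\cA$, and $\Tr(\cA)$ is the family of minimal transversals.
Let $\cA_1,\dots,\cA_p$ and $\cC_1,\dots,\cC_q$ be families of subsets of a finite set $V$, where $p,q\ge1$.
We call $S\subseteq V$ \emph{valid} if it contains a member of every $\cA_i$ and no member of any $\cC_j$.
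Equivalently, $V\setminus S$ is a transversal of every $\cC_j$ and of no $\cA_i$.

\begin{lemma}\label{lem:chains}
Given these families and all the families $\Tr(\cA_i)$ and $\Tr(\cC_j)$, one can construct in polynomial time an acyclic base $\Sigma$ on $|V|+q(p+1)+1$ elements and a family $\cM\subseteq\irr(\Sigma)$ such that
\[
\cM=\irr(\Sigma)\quad\Longleftrightarrow\quad\text{there is no valid set.}
\]
Each premise is a singleton, a member of some $\cC_j$, or a member of some $\cA_i$ with one element added.
Moreover,
\[
|\Sigma|\le q\Bigl(1+\sum_i|\cA_i|\Bigr)+\sum_j|\cC_j|,
\qquad
|\cM|\le|V|+(q+1)(p+1)^2\tau,
\]
where $\tau$ is the largest of the numbers $|\Tr(\cA_i)|$ and $|\Tr(\cC_j)|$.
\end{lemma}
\begin{proof}
Let $U$ consist of $V$, a new element $x$, and new elements $y_{j,i}$ for $1\le j\le q$ and $1\le i\le p+1$.
For each $j$, the base $\Sigma$ has the implications
\begin{align*}
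\{y_{j,1}\}&\to x,\\
A\cup\{y_{j,i+1}\}&\to y_{j,i}&&(1\le i\le p,\ A\in\cA_i),\\
C&\to y_{j,p+1}&&(C\in\cC_j).
\end{align*}
It is acyclic: put $V$ first, then the $y_{j,i}$ by decreasing $i$, and then $x$.
A set $F$ is open if and only if the following hold for all $j$.
\begin{itemize}
\item[(O1)] If $x\in F$, then $y_{j,1}\in F$.
\item[(O2)] If $y_{j,i}\in F$ with $i\le p$, then $y_{j,i+1}\in F$ or $F\cap V$ is a transversal of $\cA_i$.
\item[(O3)] If $y_{j,p+1}\in F$, then $F\cap V$ is a transversal of $\cC_j$.
\end{itemize}
Write $I_j[h,i]=\{y_{j,h},\dots,y_{j,i}\}$.
Let $\cO$ consist of the following sets, all of which are open:
\begin{itemize}
\item[(1)] $\{v\}$, for $v\in V$;
\item[(2)] $I_j[h,i]\cup H$, for $1\le j\le q$, $1\le h\le i\le p$, and $H\in\Tr(\cA_i)$;
\item[(3)] $I_j[h,p+1]\cup H$, for $1\le j\le q$, $1\le h\le p+1$, and $H\in\Tr(\cC_j)$;
\item[(4)] $\{x\}\cup\bigcup_{j=1}^qI_j[1,i]\cup H$, for $1\le i\le p$ and $H\in\Tr(\cA_i)$.
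\end{itemize}
Let $\cM$ consist of the complements of those members of $\cO$ that are solutions, which can be recognized in polynomial time.
The size bounds follow by counting.
It remains to show that $\cO$ contains all solutions if and only if there is no valid set.

Suppose that there is no valid set, and let $Y$ be a minimal $\Pi_z$-set.
By minimality, it suffices to find a member of $\cO$ that contains $z$ and lies in $Y$.
If $z\in V$, we take $\{z\}$.
If $z=y_{j,h}$, let $i\ge h$ be the largest index with $I_j[h,i]\subseteq Y$.
When $i\le p$, (O2) gives a suitable set of type~(2).
When $i=p+1$, (O3) gives one of type~(3).

Finally, let $z=x$.
If $Y\cap V$ were a transversal of no $\cA_i$, then (O1) and (O2) would put all the $y_{j,i}$ into $Y$, and (O3) would make $V\setminus Y$ valid.
So there is a least index $i$ such that $Y\cap V$ is a transversal of $\cA_i$.
By (O1) and (O2), we have $I_j[1,i]\subseteq Y$ for every $j$.
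Thus $Y$ contains a set of type~(4).

Conversely, let $S$ be valid.
Then $U\setminus S$ is open and contains $x$, so it contains a minimal $\Pi_x$-set $Y$.
Since $Y\cap V\subseteq V\setminus S$ is a transversal of no $\cA_i$, the set $Y$ is not of type~(4).
Sets of the other types do not contain $x$, and hence $Y\notin\cO$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{thm:lower}
Unless ETH fails, none of \textsc{Equivalence}, \textsc{Irreducible Sets}, and \textsc{Canonical Base} can be solved in time $N^{o(\sqrt n)}$.
For the first two problems, this holds even if $\Sigma$ is acyclic and every premise has at most two elements.
\end{theorem}
\begin{proof}
Let $G$ be a graph with at most $\nu$ vertices and edges, where $\nu$ is large and $G$ has at least one edge.
Let $a=\lceil\frac14\log\nu\rceil$.
Partition the vertices into $p\le\lceil\nu/a\rceil$ parts and the edges into $q\le\lceil\nu/a\rceil$ groups, each of size at most $a$.
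Let $V_i$ be the set of proper $3$-colorings of the subgraph induced by the $i$th part, and let $V$ be the disjoint union of the $V_i$.
Since $3^a=O(\sqrt\nu)$, we have $|V|=O(\nu^{3/2})$.

Let $\cA_i=\{\{\beta\}\mid\beta\in V_i\}$.
For each edge $uv$ of the $j$th group that joins different parts $i$ and $i'$, and for each color $c$, put into $\cC_j$ all pairs $\{\beta,\beta'\}$ with $\beta\in V_i$, $\beta'\in V_{i'}$, and $\beta(u)=\beta'(v)=c$.
The restrictions of a proper $3$-coloring of $G$ to the parts form a valid set.
Conversely, choosing one element of each $V_i$ from a valid set gives a proper $3$-coloring of $G$.

We have $\Tr(\cA_i)=\{V_i\}$.
The family $\cC_j$ is the union of the edge sets of at most $3a$ complete bipartite graphs.
A transversal of $\cC_j$ contains one whole side of each of these graphs, and the union of those sides is already a transversal.
Hence $|\Tr(\cC_j)|\le2^{3a}=O(\nu)$, and $\Tr(\cC_j)$ is computable in polynomial time.
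Lemma~\ref{lem:chains} now gives, in polynomial time, an acyclic base $\Sigma$ with premises of size at most two and a family $\cM\subseteq\irr(\Sigma)$.
They satisfy
\[
n=O(\nu^2/\log^2\nu),\qquad N_0:=n+|\Sigma|+|\cM|+2=\nu^{O(1)},
\]
and $\cM=\irr(\Sigma)$ if and only if $G$ is not $3$-colorable.
As $\sqrt n\log N_0=O(\nu)$, we have $N_0^{o(\sqrt n)}=2^{o(\nu)}$.
Together with~\eqref{eq:gen}, this proves the claim for \textsc{Equivalence}.

Suppose that \textsc{Irreducible Sets} has an $N^{o(\sqrt n)}$-time algorithm.
Run it on $\Sigma$ for at most $2^{\delta\nu/2}$ steps.
If $G$ is not $3$-colorable, then $N=N_0$, so for large $\nu$ the algorithm halts in time with output $\cM$.
If $G$ is $3$-colorable, it cannot halt with this output.
This decides \textsc{3-Coloring} in time $O(2^{\delta\nu})$.

For \textsc{Canonical Base}, run the algorithm on $\cM$ with the same time limit.
Check whether it halts with at most $|\Sigma|$ implications that are equivalent to $\Sigma$.
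Two bases can be compared in polynomial time by forward chaining.
If $G$ is not $3$-colorable, then $\Sigma$ is a base of $\langle\cM\rangle$.
So the canonical base has at most $|\Sigma|$ implications, $N\le N_0$, and the check succeeds for large $\nu$.
Otherwise $\langle\cM\rangle\ne\cL(\Sigma)$, and the check fails.
\end{proof}

The next theorem shows that the finer bound of Theorem~\ref{thm:equiv} remains tight when the two descriptions are allowed very different sizes.

\begin{theorem}\label{thm:tradeoff}
Let $a=a(\nu)$ and $b=b(\nu)$ be polynomial-time computable integers with $a,b\ge\log\nu$ and $ab\le\nu$ for large $\nu$.
Unless ETH fails, no algorithm solves \textsc{Equivalence} in time $2^{o(\nu)}$ on instances with
\[
n=O\!\left(\frac{\nu^2}{ab}\right),\qquad\log s=O(a),\qquad\log(|\cM|+2)=O(b).
\]
The algorithm of Theorem~\ref{thm:equiv} solves these instances in time $2^{O(\nu)}$.
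\end{theorem}
\begin{proof}
The last claim follows by substitution.
For the first, take a 3CNF with at most $\nu$ variables and clauses, and let $V$ be the set of all literals of its variables.
Partition the variables into $p\le\lceil\nu/a\rceil$ parts of size at most $a$, and the clauses into $q\le\lceil\nu/b\rceil$ groups of size at most $b$.
Let $\cA_i$ consist of the sets formed by choosing one literal of each variable in the $i$th part.
For each clause of the $j$th group, put the set of the negations of its literals into $\cC_j$.
The true literals of a satisfying assignment form a valid set, and every valid set contains such a set.

The minimal transversals of $\cA_i$ are the pairs $\{v,\neg v\}$ with $v$ in the $i$th part.
A minimal transversal of $\cC_j$ is obtained by choosing one element from each member, so $|\Tr(\cC_j)|\le3^b$.
Also, $|\cA_i|\le2^a$ and $|V|\le2\nu\le2\nu^2/(ab)$.
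Hence Lemma~\ref{lem:chains} gives an instance with the stated parameters whose answer is positive if and only if the formula is unsatisfiable.
The construction takes time $2^{O(a+b)}$, which is $2^{o(\nu)}$ because $a,b\le\nu/\log\nu$.
\end{proof}

This construction also explains why we enumerate the solutions of all $n$ properties together.
Build only the base $\Sigma$, using parts of one variable and a single group of clauses.
Then $n,m=O(\nu)$.
By the proof of Lemma~\ref{lem:chains}, the formula is unsatisfiable if and only if every minimal $\Pi_x$-set is one of the at most $\nu$ sets of type~(4).
So, under ETH, the minimal sets of a single property $\Pi_x$ cannot be listed in time $2^{o(N)}$.

\section{Concluding remarks}

We have determined, under ETH and up to a constant factor in the exponent, the complexity of translating between implications and irreducible closed sets: it is $N^{\Theta(\sqrt n)}$ in both directions.
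The upper bound is unconditional and makes no assumption on the closure system.
It combines a descent on unions of solutions with the fact that a few short probes force a whole solution.

Two questions remain.
The first concerns space.
Our equivalence test uses polynomial space, but the enumeration algorithm stores all of its outputs.
We do not know whether the same total time can be achieved in space polynomial in the input alone.

The second is whether the method extends to other union-closed families with an implicit description.
The traversal needs only an efficient test for the properties $\Pi_x$ and an analogue of Lemma~\ref{lem:cover}.
A natural candidate is the family of supports of the nonnegative solutions of a homogeneous linear system, for which our proof of that lemma does not apply.

\end{document}
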